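# THE NUMBER OF FACETS OF A RANDOM 0/1-POLYTOPE

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

Our subject is the convex hull of a random set of vertices of a cube. We fix integers $n\ge2$ and $N\ge 2n$, and let $X_1,\dots,X_N$ be independent points of $\{-1,1\}^n$, each distributed according to the uniform measure $\mu$. Let $f$ be the number of facets of their convex hull, with $f=0$ if the hull has dimension less than $n$. For background on 0/1-polytopes we refer to [**Z**].

The problem is to find the order of magnitude of the expectation $\mathbb Ef$. Three earlier results bear on it.

(a) For large $n$, no $n$-dimensional 0/1-polytope has more than $30(n-2)!$ facets [**FKR**].

(b) Bárány and Pór [**BP**] discovered that $\mathbb Ef$ can be superexponential in $n$. Gatzouras, Giannopoulos and Markoulakis [**GGM1**, **GGM2**] improved their estimate to
$$\mathbb Ef\ge\Big(\frac{\log N}{a\log n}\Big)^{n/2}\qquad\text{for } n^a\le N\le e^{bn},$$
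where $a$ and $b$ are positive constants.

(c) For Gaussian points, the expected number of facets is $(\log(N/n))^{n/2}e^{O(n)}$ when $N/n\to\infty$ [**BLR**].

The calculation in (c) depends on rotational invariance. For the cube, we know of no earlier upper bound for $\mathbb Ef$ which comes near (b). We shall show that the Gaussian order of magnitude is correct, even when $N$ is exponentially large.

**1.1 THEOREM** *There are absolute constants $\kappa,c,C>0$ such that, whenever $2n\le N\le e^{\kappa n}$,*
$$\Big(c\log\frac Nn\Big)^{n/2}\le\mathbb Ef\le\Big(C\log\frac Nn\Big)^{n/2}.$$
*For every $\gamma<1$, the lower bound holds for $2n\le N\le2^{\gamma n}$, with $c$ depending on $\gamma$.*

The upper bound is the main point. It shows that, in this range, the random construction produces at most $\sqrt{n!}\,e^{O(n)}$ facets on average. The lower bound refines (b) by removing the factor $(\log n)^{n/2}$. We have not proved the upper bound for $N>e^{\kappa n}$, and our lower bound concerns only the expectation.

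## 2. BASIC RESULTS

Put
$$L=\log(N/n),\qquad M=\log L.$$
The letters $c$ and $C$ denote positive constants which may change from line to line, while $K,K_0,K_1,\dots$ are fixed once chosen. Until Section 5, all constants are absolute. Norms of vectors are Euclidean.

We always have $f\le\binom Nn\le e^{(L+1)n}$. Also, a hyperplane contains at most half of the vertices of the cube, so $X_1,\dots,X_{n+1}$ are affinely independent with probability at least $2^{-n}$. These remarks prove Theorem 1.1 when $L$ is bounded. We therefore assume that $L$, and hence $n$, is sufficiently large.

Let $Y$ be a sum of independent random variables, each within $b$ of its mean, and let $Y$ have standard deviation $\sigma>0$. By the Berry–Esseen Theorem [**F**, XVI.5], the probability that $Y$ lies in an interval differs from the corresponding Gaussian probability by at most $Cb/\sigma$. Hence there is a constant $K\ge3$ such that every interval $J$ of length $|J|\ge Kb$ satisfies
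$$\mathbb P(Y\in J)\le C|J|/\sigma,\qquad\text{and}\qquad \mathbb P(Y\in J)\ge c|J|/\sigma\ \text{ if } J-\mathbb EY\subseteq[-5\sigma,5\sigma].\tag{1}$$
We need a version with summands of two sizes.

**2.1 PROPOSITION** *Let $1\le b_1\le b_2$. Suppose that $Y=Y_1+Y_2$, where $Y_1$ and $Y_2$ are independent and $Y_j$ is a sum of independent random variables, each within $b_j$ of its mean. Let $\sigma,\sigma_1,\sigma_2$ be the standard deviations of $Y,Y_1,Y_2$, and assume that $\sigma_1\ge Kb_2$. Let $J$ be an interval of length $Kb_1$.*

1. *If $J-\mathbb EY\subseteq[-\sigma,\sigma]$ then $\mathbb P(Y\in J)\ge cb_1/\sigma$.*
2. *In all cases $\mathbb P(Y\in J)\le Cb_1/\sigma$. Hence $\mathbb Ee^{-|Y-u|}\le Cb_1/\sigma$ for all real $u$.*

*Proof.* We may assume that $Y_1$ and $Y_2$ have mean zero. If $\sigma_2\le\sigma_1$ then $|Y_2|\le2\sigma_1$ with probability at least $3/4$. Both parts follow by conditioning on $Y_2$ and applying (1) to $Y_1$.

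Suppose that $\sigma_2>\sigma_1$, and let $z\in J$. In part 1, we have $|Y_2-z|\le\sigma_1$ with probability at least $c\sigma_1/\sigma_2$, by (1). When this happens, $J-Y_2\subseteq[-2\sigma_1,2\sigma_1]$, so $Y_1\in J-Y_2$ with conditional probability at least $cb_1/\sigma_1$.

For part 2, write $Y_1=Y'+Y''$, where $Y'$ and $Y''$ are independent subsums of variance at least $\sigma_1^2/3$. Let $J'$ be a translate of $J$ at distance at least $k\sigma_1$ from $0$. If $Y_1\in J'$ then one of $|Y'|,|Y''|$ is at least $k\sigma_1/2$. Applying Chebyshev's inequality to that subsum and (1) to the other gives
$$\mathbb P(Y_1\in J')\le\frac{Cb_1}{(1+k^2)\sigma_1}.$$
For each integer $k\ge0$, the distance of $J-Y_2$ from $0$ lies in $[k\sigma_1,(k+1)\sigma_1)$ with probability at most $C\sigma_1/\sigma_2$. Now sum over $k$. ∎

We next recall the change of measure which is used in [**DFM**, **BP**]. For $a\in\mathbb R^n$, let
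$$\Lambda(a)=\sum_i\log\cosh a_i,\qquad r_a(x)=a\cdot x-\Lambda(a)=\sum_i\log\frac2{1+e^{-2a_ix_i}}.$$
The **tilted measure** $\mu_a=e^{r_a}\mu$ is a product probability measure on the cube. In particular,
$$\mu(r_a\ge u)\le e^{-u}.\tag{2}$$
Under $\mu_a$, the coordinate $x_i$ has mean $\tanh a_i$ and variance $\operatorname{sech}^2a_i$. The mean of $r_a$ is
$$I(a)=\sum_i\iota(a_i),\qquad\text{where }\ \iota(t)=t\tanh t-\log\cosh t.$$
The even function $\iota$ increases on $[0,\infty)$ from $0$ to $\log2$, and $\frac14\min(t^2,1)\le\iota(t)\le\frac12t^2$. Thus
$$\sum_ia_i^2\operatorname{sech}^2a_i\le\sum_i\min(a_i^2,1)\le4I(a).\tag{3}$$

The **truncation** $\bar a$ of $a$ is obtained by replacing each $a_i$ by the nearest point of $[-M,M]$. Let $\Omega$ be the set of $x$ such that $a_ix_i>0$ whenever $|a_i|>M$.

**2.2 PROPOSITION** *Assume that $I(a)\le L$. Then $r_{\bar a}\ge r_a-1$ on the cube, and $\mu_a(\Omega)\ge1/2$. Under $\mu_a$ conditioned on $\Omega$, the mean of $r_a$ lies in $[I(a),I(a)+1]$.*

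*Proof.* By (3), at most $4L$ coordinates are truncated. Truncating $a_i$ increases the $i$th term of $r_a(x)$ if $a_ix_i<0$, and decreases it by at most $e^{-2M}=L^{-2}$ otherwise. For such $i$ we also have $\mu_a(a_ix_i<0)\le L^{-2}$. Conditioning on $a_ix_i>0$ raises the mean by $|a_i|(1-\tanh|a_i|)\le2ML^{-2}$. Summing over $i$ gives all three statements. ∎

Put $K_0=4K+2$ and
$$I_0=L-(K_0+3)M,\qquad u_0=I_0-K_0M.$$
Note that $e^{-u_0}\le L^Cn/N$.

**2.3 COROLLARY** *If $I(a)=I_0$ then $\mu(r_a>u_0)\ge L^2n/N$.*

*Proof.* Condition $\mu_a$ on $\Omega$. Then $r_a$ is a sum of independent variables, each within $2M$ of its mean, and its standard deviation $\sigma$ is at most $2\sqrt L$. It lies within $4KM$ of its mean with probability at least $c/\sqrt L$. This follows from Chebyshev's inequality if $\sigma\le2KM$, and from (1) otherwise. Therefore $\mu_a(|r_a-I_0|<K_0M)\ge c/\sqrt L$, and so
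$$\mu(r_a>u_0)\ge cL^{-1/2}e^{-I_0-K_0M}=cL^{5/2}n/N.\qquad∎$$

## 3. METHODS FOR ESTIMATING THE NUMBER OF FACETS

In this section and the next we assume that $L\le\kappa n$, where $\kappa\le1/10$ will be chosen at the end of Section 4.

Call a hyperplane **sparse** if its normal vector has at most $5L$ non-zero coordinates, and **dense** otherwise. Facets with sparse hyperplanes can be counted without using probability.

**3.1 PROPOSITION** *An $n$-dimensional polytope with vertices in $\{-1,1\}^n$ has at most $2^n(5L+1)^{5L}$ facets whose hyperplanes are sparse.*

*Proof.* Let $s=\lfloor5L\rfloor$. Such a facet is determined by a set of $s$ coordinates and a facet of the projection of the polytope onto these coordinates. Each facet of the projection contains, in its relative interior, the centroid of $s$ points of $\{-1,1\}^s$. There are at most $(s+1)^s$ such centroids. ∎

For $\tau\ge1$, let $q(\tau)$ be the probability that $X_1,\dots,X_n$ span a dense hyperplane which has an open side of measure at most $\tau n/N$. We shall prove the following estimate in Section 4.

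**3.2 PROPOSITION** *If $1\le\tau<L^2$ then $q(\tau)\le(C\tau\sqrt L\,n/N)^n$.*

**3.3 COROLLARY** *We have $\mathbb Ef\le(CL)^{n/2}$.*

*Proof.* The sparse facets number at most $(CL)^{n/2}$, by Proposition 3.1. Suppose that $X_1,\dots,X_n$ span a hyperplane whose open sides both have measure at least $(\tau-1)n/N$. It supports a facet only if the other $N-n\ge N/2$ points avoid one of these sides. This has probability at most $2e^{-(\tau-1)n/2}$. Hence the expected number of dense facets is at most
$$2\binom Nn\sum_{\tau=1}^\infty q(\tau)e^{-(\tau-1)n/2}.$$
The terms with $\tau\ge L^2$ contribute at most $1$, since $\binom Nn\le e^{(L+1)n}$. The others contribute at most
$$2(Ce\sqrt L)^n\sum_{\tau\ge1}\big(\tau e^{-(\tau-1)/2}\big)^n\le(C\sqrt L)^n.\qquad∎$$

Suppose that the event defining $q(\tau)$ occurs, where $\tau<L^2$. Let $\theta$ be a normal vector pointing into the small side. As $\lambda$ increases, $I(\lambda\theta)$ increases from $0$ to a limit greater than $5L\log2$. Hence some $a=\lambda\theta$ has $I(a)=I_0$. By Corollary 2.3, there is a number $u$ with
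$$r_a(X_1)=\dots=r_a(X_n)=u,\qquad \mu(r_a>u)\le\tau n/N,\qquad u>u_0.\tag{4}$$

Our method is to round $a$, so that it can be described in at most $(C\sqrt L)^n$ ways. The description must confine the points $X_j$ well enough for each of them to contribute a factor of about $\tau n/N$ to the probability.

**Notes**

(a) We round at random, as in [**KL**, **T**]. In Case 1 below, the mesh is adapted to the Fisher information of the measures $\mu_a$, a device from universal coding [**R**].

(b) The grouping of coordinates into blocks in Case 2 follows Montgomery-Smith [**MS**]. Comparisons between a halfspace and a neighbouring slab, by changing signs of coordinates, also appear in [**KK**].

(c) The bound (2) is not enough on its own. A loss of $\sqrt L$ at each of the $n$ points would double the exponent in Theorem 1.1.

## 4. THE UPPER BOUND

We now prove Proposition 3.2. Let $a$ and $u$ be as in (4), and put
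$$V=\sum_{|a_i|\le1}a_i^2.$$
Let $K_1$ be a sufficiently large constant. There are two cases, and we bound the probability of each.

### CASE 1

Here $V\ge K_1M^2$. Let
$$\sigma^2=\sum_{|a_i|\le M}a_i^2\operatorname{sech}^2a_i,\qquad k=\lfloor\min(u,L)\rfloor.$$
We first show that
$$e^{-k}/\sigma\le C\tau n/N.\tag{5}$$
This is clear if $u\ge L$. If $u<L$, apply Proposition 2.1 to $r_a$ under $\mu_a$ conditioned on $\Omega$. Take $Y_1$ to come from the coordinates with $|a_i|\le1$, and take $b_1=2$ and $b_2=2M$. We have $\sigma_1^2\ge V/3$, and the interval $(u,u+2K]$ lies within $CM$ of the mean. So the hypotheses hold when $K_1$ is large. It follows that $\mu(r_a>u)\ge ce^{-u}/\sigma$, and (5) follows from (4).

Define a grid $\mathcal G\subseteq[-M,M]$, symmetric about $0$, as follows. It contains $0$, and the successor of a point $t\in[0,M)$ is
$$\min\big(M,\ t+\min(1,e^t/\sqrt n)\big).$$
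Then $|\mathcal G|\le C(\sqrt n+M)\le C\sqrt n$. For $b\in\mathcal G^n$, put
$$w_b(x)=\sum_{i:\ |b_i|>2,\ b_ix_i<0}\min(1,e^{2|b_i|}/n),$$
$$G_{b,k}(x)=e^{K_2w_b(x)}\min\big(1,e^{2(r_b(x)-k)}\big).$$
The constant $K_2$ is chosen in the next proof.

**4.1 PROPOSITION** *In Case 1 there exists $b\in\mathcal G^n$ such that*

1. $\prod_{j=1}^nG_{b,k}(X_j)\ge c^n$;
2. $\int G_{b,k}\,d\mu\le C\tau n/N$; *and*
3. $\sum_i\min(b_i^2,1)\le9L$.

*Proof.* Round each $\bar a_i$ independently to one of the two neighbouring grid points, obtaining $b_i$ with mean $\bar a_i$. The errors $\varepsilon_i=b_i-\bar a_i$ satisfy $|\varepsilon_i|\le\min(1,e^{|\bar a_i|}/\sqrt n)$. In particular, $\sum_{|a_i|\le1}\varepsilon_i^2\le e^2$, so part 3 holds for every outcome, by (3).

Let $Z(x)=\sum_i\varepsilon_i(x_i-\tanh\bar a_i)$. The second derivative of $\log\cosh t$ is at most $4e^{-2|t|}$, so Taylor's formula gives
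$$r_b(x)-r_{\bar a}(x)\ge Z(x)-C\sum_i\varepsilon_i^2e^{-2|\bar a_i|}\ge Z(x)-C.$$
By Proposition 2.2, therefore, $r_b(X_j)\ge k-C-|Z(X_j)|$.

A coordinate contributes at most $C/n$ to the variance of $Z(x)$ if $|\bar a_i|\le3$ or $\bar a_ix_i>0$. Otherwise it contributes at most $4\min(1,e^{2|\bar a_i|}/n)$. Hence the variance is at most $C(1+w_b(x))$, for every possible outcome $b$. Choose an outcome for which $\sum_j|Z(X_j)|$ is at most its mean. Then, for a suitable absolute constant $K_2$,
$$2\sum_j|Z(X_j)|\le K_2\sum_j\big(1+w_b(X_j)\big).$$
This proves part 1.

For part 2, observe that
$$\int G_{b,k}\,d\mu=e^{-k}\int e^{-|r_b-k|}e^{K_2w_b}\,d\mu_b.$$
Each summand of $w_b$ is at most $1$, and $\mu_b(b_ix_i<0)\le e^{-2|b_i|}$. So $\int e^{K_2w_b}d\mu_b\le(1+C/n)^n\le C$. Let $\nu$ be the product probability measure proportional to $e^{K_2w_b}\mu_b$. Its marginal probabilities are within a constant factor of those of $\mu_b$, and agree with them when $|b_i|\le2$.

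We apply Proposition 2.1 to $r_b$ under $\nu$. Again take $Y_1$ to come from the coordinates with $|a_i|\le1$; the two bounds on the summands are now $4$ and $2M$. On these coordinates $|b_i|\le2$ and $\sum b_i^2\ge V/4$. So $\sigma_1^2\ge cV$, and the hypothesis holds when $K_1$ is large. If $1<|a_i|\le M$ then $|a_i|/2\le|b_i|\le|a_i|+1$. Hence the variance of $r_b$ under $\nu$ is at least $c\sigma^2$. We conclude that $\int G_{b,k}\,d\mu\le Ce^{-k}/\sigma$, and part 2 follows from (5). ∎

The number of $b\in\mathcal G^n$ which satisfy part 3 is at most
$$e^{9n}\Big(\sum_{t\in\mathcal G}e^{-(n/L)\min(t^2,1)}\Big)^n\le e^{9n}\Big(\sum_{j\in\mathbb Z}e^{-j^2/L}+C\sqrt n\,e^{-n/L}\Big)^n\le(C\sqrt L)^n.$$
There are at most $L+1$ values of $k$. For any fixed pair $(b,k)$ which satisfies part 2, Markov's inequality shows that part 1 holds with probability at most $(C\tau n/N)^n$. Thus Case 1 has probability at most $(C\tau\sqrt L\,n/N)^n$.

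### CASE 2

Here $V<K_1M^2$. The distribution of $r_a$ may now have large gaps, and we must work on a finer scale.

Let $m=\lceil K_3M\rceil$, where $K_3$ is a sufficiently large constant. We may assume that $m\le L$. A **block** is a set $E$ of indices $i$ with $|a_i|\le1$, and its **norm** is $\|a_E\|$, where the subscript denotes restriction to $E$. Let $\delta\le1$ be the largest number such that there are $m$ disjoint blocks of norm at least $\delta$. The hyperplane is dense and at most $4L$ coordinates have $|a_i|>1$, so $\delta>0$. Put
$$B=\{i:|a_i|>\delta\},\qquad S=\{i:|a_i|\le\delta\},\qquad v=a_S/\delta.$$

**4.2 PROPOSITION** *In Case 2 we have $|B|\le5L$, $\|v\|\le CM$ and $\mu(r_a>u-\delta)\le C\tau n/N$.*

*Proof.* If $\delta=1$ then $|B|\le4L$ and $\|v\|^2=V$. If $\delta<1$ then there are no $m$ disjoint blocks of norm greater than $\delta$, so $|B|\le4L+m$. Moreover, $S$ can be divided into blocks of squared norm in $(\delta^2,2\delta^2]$ and a remainder of squared norm at most $\delta^2$. Hence $\|v\|^2\le2m$. This proves the first two statements.

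Choose $m$ disjoint blocks, each minimal subject to having norm at least $\delta$. Their squared norms are at most $2$. Say that such a block $E$ is **low** at $x$ if $a_E\cdot x_E\le-\delta/2$.

Under $\mu$, a given block is low with probability at least $3/32$, by symmetry and the Paley–Zygmund inequality. By Chebyshev's inequality, $-8\le a_E\cdot x_E\le-\delta/2$ with probability at least $1/16$. On this event $e^{a_E\cdot x_E-\Lambda(a_E)}\ge e^{-9}$. So, under $\mu_a$, the blocks are low independently, each with probability at least $c_0=e^{-9}/16$.

Let $W=\{x:u-\delta<r_a(x)\le u\}$. By Chernoff's inequality, the points of $W$ with fewer than $c_0m/2$ low blocks have $\mu$-measure at most $e^{1-u_0}e^{-c_0m/8}$. This is at most $n/N$ when $K_3$ is large.

At any other point of $W$, changing all the signs in one low block produces a point with $r_a>u$. There are at least $c_0m/2$ ways of doing this, and each point is produced at most $m$ times. Therefore
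$$\mu(W)\le n/N+(2/c_0)\,\mu(r_a>u),$$
and the last statement follows from (4). ∎

We now construct a description of the hyperplane, in two steps.

*A coarse description.* Round the coordinates of $v$ independently to neighbouring multiples of $1/(M\sqrt n)$, obtaining a vector $v'$ with mean $v$. Put $\xi(x)=(v'-v)\cdot x_S$. Hoeffding's lemma gives $\mathbb Ee^{t\xi(x)}\le e^{t^2/(8M^2)}$, and hence
$$\mathbb P\big(|\xi(x)|>\tfrac14\big)\le2e^{-M^2/8},\qquad\mathbb E\big[e^{|\xi(x)|}\mathbf 1_{|\xi(x)|>1/4}\big]\le3e^{-M^2/16}.\tag{6}$$

Let $\delta'\in[0,1]$ be a multiple of $n^{-2}$ within $n^{-2}$ of $\delta$. Define $b\in\mathbb R^n$ by taking $b_S=\delta'v'$ and, for $i\in B$, taking $b_i$ to be a multiple of $1/L$ within $1/L$ of $\bar a_i$. Then there is a constant $K_4$ such that
$$|r_b(x)-r_{\bar a}(x)|\le|\xi(x)|+K_4\qquad\text{for all }x.\tag{7}$$
Indeed, the coordinates in $B$ contribute at most $10$, and $|(b_S-a_S)\cdot x_S|\le|\xi(x)|+1$. Also $\|b_S-a_S\|\le2/M$, while the gradient of $\Lambda$ has norm at most $CM$ on the segment joining $a_S$ to $b_S$.

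Let
$$D_0=\{x:r_b(x)\ge u_0-K_4-2\}.$$
By (2), $\mu(D_0)\le L^Cn/N$.

Call a point $x$ **exceptional** if $|\xi(x)|>1/4$. Every $X_j$ with $j\le n$ which is not exceptional belongs to $D_0$, by (4), (7) and Proposition 2.2. If $x\in D_0$ then $1\le Ce^{r_{\bar a}(x)-u_0+|\xi(x)|}$, by (7). So, by (6), the expected measure of the exceptional points of $D_0$ is at most
$$Ce^{-u_0-M^2/16}\le n/(3N).$$
The expected number of exceptional points among $X_1,\dots,X_n$ is at most $n/(3L)$. We may therefore fix the rounding so that

(i) at most $n/L$ of $X_1,\dots,X_n$ are exceptional; and

(ii) the exceptional points of $D_0$ have measure at most $n/N$.

*A fine description.* There is an affine function $\varphi$ on $\mathbb R^B$ such that
$$r_a(x)-u=\delta\big(v\cdot x_S-\varphi(x_B)\big).$$
Its coefficients may be very large, so we describe it by its values at a few of the $X_j$.

Let $R$ be the set of $j\le n$ such that $X_j$ is not exceptional. Choose $J\subseteq R$ so that the points $(X_j)_B$, for $j\in J$, form a simplex of largest volume in the affine span of $\{(X_j)_B:j\in R\}$. Then $|J|\le5L+1$. Let $\Pi$ be the set of affine combinations of the vertices of this simplex in which all coefficients lie in $[-1,1]$. By the maximality of the volume, $(X_j)_B\in\Pi$ for all $j\in R$.

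For $j\in J$, let $h_j\in[-1,1]$ be a multiple of $1/(40L)$ within $1/(40L)$ of $\xi(X_j)$. Let $\varphi'$ be the affine function on $\Pi$ with
$$\varphi'((X_j)_B)=v'\cdot(X_j)_S-h_j\qquad(j\in J).$$
Since $\varphi((X_j)_B)=v'\cdot(X_j)_S-\xi(X_j)$, we have $|\varphi'-\varphi|<1/4$ on $\Pi$. Put
$$D=\{x\in D_0:\ x_B\in\Pi\ \text{ and }\ |v'\cdot x_S-\varphi'(x_B)|\le\tfrac12\}.$$

**4.3 PROPOSITION** *We have $X_j\in D$ for all $j\in R$, and $\mu(D)\le K_5\tau n/N$ for a constant $K_5\ge1$.*

*Proof.* If $j\in R$ then $v\cdot(X_j)_S=\varphi((X_j)_B)$. Replacing $v$ by $v'$, and $\varphi$ by $\varphi'$, changes each side by at most $1/4$. Hence $X_j\in D$.

Conversely, if $x\in D$ is not exceptional then $|v\cdot x_S-\varphi(x_B)|<1$, so $r_a(x)>u-\delta$. Now use Proposition 4.2 and (ii). ∎

Call the list $(B,v',\delta',b_B,R,J,(h_j)_{j\in J})$ a **code**. The vector $M\sqrt n\,v'$ is an integer point of norm at most $CM^2\sqrt n$, so there are at most $(CM^2)^n$ choices for it. There are at most $C^n$ choices for $B,\delta',R,J$, and at most $L^{CL}$ choices for $b_B$ and the $h_j$.

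A code determines $D_0$. Together with the points $X_j$ for $j\in J$, it determines $D$. (Take $D$ to be empty if the projections of these points to $\mathbb R^B$ are affinely dependent.) Fix a code with $|R|\ge n-n/L$, and expose the points with $j\in J$ first. The probability that the conclusions of Proposition 4.3 hold is at most
$$\Big(\frac{L^Cn}N\Big)^{|J|}\Big(\frac{K_5\tau n}N\Big)^{|R|-|J|}\le L^{C|J|}\,e^n\Big(\frac{K_5\tau n}N\Big)^n,$$
because $(N/n)^{n/L}=e^n$. Summing over the codes, we see that Case 2 has probability at most
$$M^{2n}L^{K_6L}(C\tau n/N)^n$$
for an absolute constant $K_6$.

Finally, choose $\kappa\le1/(4K_6)$. Then $L^{K_6L}\le L^{n/4}$. Since $M^2\le CL^{1/4}$, Case 2 also has probability at most $(C\tau\sqrt L\,n/N)^n$. This proves Proposition 3.2, and with it the upper bound in Theorem 1.1. ∎

**Note** The factor $L^{K_6L}$ and the estimate in Proposition 3.1 are the only reasons for taking $\kappa$ small. Both concern hyperplanes whose normals are concentrated on $O(L)$ coordinates.

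## 5. THE LOWER BOUND

Fix $\gamma<1$ and assume that $N\le2^{\gamma n}$. Constants may now depend on $\gamma$. We construct many halfspaces of measure about $n/N$ which have small overlaps. We then turn them into facets by the sampling argument of Clarkson and Shor [**CS**].

We shall use the following case of the theorem of Vapnik and Chervonenkis [**VC**]. For each $\epsilon>0$ there is a number $A(\epsilon)$ with this property. Given at least $A(\epsilon)n$ independent points from any probability measure on $\mathbb R^n$, with probability at least $7/8$ the proportion of the points in every closed halfspace, and in every hyperplane, is within $\epsilon$ of its measure.

Let $A\ge1$ be a constant, to be chosen later, and put $I_1=L-\frac12M-\log A$. We take $L$ large enough that $I_1\ge L/2$.

**5.1 PROPOSITION** *There are constants $\eta,c,C>0$, independent of $A$, and a family $\mathcal H$ of at least $(cL)^{n/2}$ closed halfspaces, such that each $H\in\mathcal H$ satisfies*

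1. $cAn/N\le\mu(H)\le CAn/N$;
2. $\mu(H\setminus G)\ge\eta\,\mu(H)$ *for every hyperplane $G$; and*
3. $\mu(H\cap H')\le\frac14\eta\,\mu(H)$ *for every other $H'\in\mathcal H$.*

*Proof.* For $\theta\in[1,2]^n$, choose $\lambda>0$ so that $a=\lambda\theta$ has $I(a)=I_1$. Put $H_a=\{r_a\ge I_1\}$. Since $\iota(\lambda)\le\gamma\log2$, we have $\lambda\le\lambda_0$ for a constant $\lambda_0\ge1$. It follows that $cL/n\le\lambda^2\le CL/n$.

The standard deviation of $r_a$ under $\mu_a$ is therefore of order $\sqrt L$. Proposition 2.1, with $Y_2=0$ and $b_1=b_2=4\lambda_0$, gives
$$\mu(r_a\ge u)\le\frac{Ce^{-u}}{\sqrt L}\ \text{ for all }u,\qquad\mu(r_a\ge u)\ge\frac{ce^{-u}}{\sqrt L}\ \text{ for }I_1\le u\le I_1+4\lambda_0.\tag{8}$$
This proves part 1 for $H_a$.

Suppose that the normal to $G$ has non-zero $i$th coordinate. If $r_a(x)\ge I_1+4\lambda_0$ then both ends of the edge of the cube through $x$ in direction $i$ lie in $H_a$. At least one of them is not in $G$. So $\mu(H_a\setminus G)\ge\frac12\mu(r_a\ge I_1+4\lambda_0)$, and part 2 follows from (8).

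Let $a=\lambda\theta$ and $a'=\lambda'\theta'$ be two such vectors, with midpoint $a''$. Then $r_{a''}=\frac12(r_a+r_{a'})+\Delta$, where
$$\Delta=\tfrac12\big(\Lambda(a)+\Lambda(a')\big)-\Lambda(a'')\ge c\|a-a'\|^2.$$
The first estimate in (8) applies equally to $a''$. Hence
$$\mu(H_a\cap H_{a'})\le\mu(r_{a''}\ge I_1+\Delta)\le Ce^{-c\|a-a'\|^2}\mu(H_a).\tag{9}$$

Let $\rho$ be a large constant. By comparing volumes, $[1,2]^n$ contains at least $(\sqrt L/(5\rho))^n$ points at mutual distances at least $\rho\sqrt{n/L}$. Retain a proportion at least $1/n$ of them whose coordinate sums differ by at most $1$. For two retained points, summing the coordinates of $a-a'$ gives $n|\lambda-\lambda'|\le\sqrt n\,\|a-a'\|+\lambda_0$. Therefore
$$c\rho\le\lambda\|\theta-\theta'\|\le\|a-a'\|+2\sqrt n\,|\lambda-\lambda'|\le3\|a-a'\|+2\lambda_0.$$
When $\rho$ is large, (9) gives part 3 for the corresponding halfspaces. ∎

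Now take $2N$ independent points $X_1,\dots,X_{2N}$. For $H\in\mathcal H$, let $T_H=\{j:X_j\in H\}$. Say that $H$ is **successful** if

(a) $N\mu(H)\le|T_H|\le4N\mu(H)$;

(b) every hyperplane misses at least $\frac34\eta|T_H|$ of the points indexed by $T_H$;

(c) $|T_H\cap T_{H'}|\le\frac12\eta|T_H|$ for every other $H'\in\mathcal H$; and

(d) no hyperplane contains more than $3N/2$ of the $2N$ points.

Given $T_H$, the points which it indexes are independent samples from $\mu$ conditioned on $H$. Choose $A$ so large that $N\mu(H)\ge A(\eta/4)n$. Then Chebyshev's inequality, Proposition 5.1 and the theorem of [**VC**] show that each $H$ is successful with probability at least $1/2$.

**5.2 PROPOSITION** *For each successful $H$ there is an affine function $\psi_H$ which vanishes at $n$ affinely independent points of the sample, is negative at some point of the sample, and is positive at no more than $Cn$ of them. Different $H$ give different halfspaces $\{\psi_H>0\}$.*

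*Proof.* Consider the polyhedral cone of affine functions $\psi$ with $\psi(X_j)\ge0$ for $j\in T_H$ and $\psi(X_j)\le0$ for $j\notin T_H$. It is non-zero, since it contains a function defining $H$. It is pointed, since the sample affinely spans $\mathbb R^n$, by (d). Let $\psi_H$ generate an extreme ray. The space of affine functions has dimension $n+1$, so $\psi_H$ vanishes at $n$ affinely independent points of the sample.

The set $U_H=\{j:\psi_H(X_j)>0\}$ is contained in $T_H$, so $|U_H|\le Cn<N/2$. By (d), $\psi_H$ is negative at some $X_j$. By (b), $|U_H|\ge\frac34\eta|T_H|$. So, by (c), $U_H$ is not contained in $T_{H'}$ for any $H'\ne H$. Hence the sets $U_H$ are distinct. ∎

Finally, select $N$ of the $2N$ indices uniformly at random. The selected points have the same distribution as our original sample.

Let $H$ be successful. Then $\psi_H$ defines a facet of their convex hull, provided that we select the $n+1$ points supplied by Proposition 5.2 and none of the indices in $U_H$. This prescribes the fate of at most $Cn\le N/3$ indices, so it has probability at least $3^{-Cn}$. Different $H$ give different facets. Therefore
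$$\mathbb Ef\ge\tfrac12\,3^{-Cn}\,|\mathcal H|\ge(cL)^{n/2},$$
and Theorem 1.1 is proved. ∎
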